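\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lol}{\multimap}
\newcommand{\ret}{\trianglelefteq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\begin{frontmatter}
\title{Retractions in multiplicative linear logic are NP-complete and not finitely axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula $A$ is a retract of $B$ when some proofs of $A\vdash B$ and $B\vdash A$ compose to the identity of $A$. The isomorphisms of unit-free multiplicative linear logic ($MLL$) are generated by associativity and commutativity, but no characterization of its retractions was known. In this paper we prove that the retractions of $MLL$ have no finite axiomatization, and none with a bounded number of variables. Finitely many axioms do not even generate the formulae of which $X\otimes Y$ is a retract. We also prove that retraction is $NP$-complete, already for the fixed retract $X\otimes Y\otimes Z$.

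On the positive side, every formula has a least retract, unique up to isomorphism, which is a complete invariant of logical equivalence. Moreover every idempotent proof-net splits, so the retracts of a formula are exactly the images of its idempotents.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\paragraph{Motivations for a study of retractions}
A type $A$ is a \emph{retract} of a type $B$, written $A\ret B$, if there are programs $f:A\to B$ and $g:B\to A$ with $g\circ f=\id_A$. Data of type $A$ can then be stored at type $B$ and recovered without loss. When moreover $f\circ g=\id_B$, the types are isomorphic. For either relation, two questions come first:
\begin{itemize}
\item Is it generated by finitely many basic instances?
\item What does it cost to decide it?
\end{itemize}
For the isomorphisms of unit-free multiplicative linear logic ($MLL$), Balat and Di Cosmo proved that associativity and commutativity are enough~\cite{BD99}. Retractions have resisted. Di Guardia and Laurent list them as an open problem, noting that even for $MLL$ no characterization is known~\cite{DL24}. In this work we answer both questions for the retractions of $MLL$.

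\paragraph{Linear logic and retractions}
A linear program can neither copy nor discard its argument, so one might expect linear retractions to be isomorphisms. This is refuted by an example due to Beffara (see~\cite{DG24}):
\[
X\ \ret\ (X\lol X)\lol X .
\]
Here $f$ maps $x$ to $\lambda k.\,k\,x$, and $g$ maps $h$ to $h\,(\lambda y.y)$. A proof of $MLL$ is represented by its proof-net, a pairing of the occurrences of atoms, and proof-nets are composed by following paths. In this example, the only path of $g\circ f$ goes back and forth through the three occurrences of $X$ in the larger formula.

\paragraph{Our approach}
We study the retracts of $B$ through the proof-nets from $B$ to itself. In Section~\ref{sec:cores}, we prove that if $B$ is not logically equivalent to a shorter formula, then all these proof-nets are invertible. This gives the existence of least retracts (Theorem~\ref{th:core}) and the splitting of idempotents (Theorem~\ref{th:split}).

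Then we use the order in which different paths cross a formula. With two paths, this order can spell an arbitrarily long word. In Section~\ref{sec:prime} we obtain in this way arbitrarily large formulae whose only proper retract is $X\otimes Y$. Such a retraction cannot be reached in several steps, which excludes a finite axiomatization (Theorem~\ref{th:axioms}). With three paths, two can serve as a clock and the third as a lock. In Section~\ref{sec:np} we encode a scheduling problem in this way and obtain $NP$-completeness (Theorem~\ref{th:np}).

\begin{figure}\centering
\begin{tabular}{lll}
Retractions $A\ret B$ & Previously & This paper\\ \hline
$A=X$ & finitely generated~\cite{DG24} & \\
$A=X\otimes Y$ & open & not finitely generated\\
$A=X\otimes Y\otimes Z$ & in $NP$ & $NP$-complete\\
arbitrary $A$ & open & no axiomatization with\\
 & & boundedly many variables
\end{tabular}
\caption{\label{fig:art}State of the art}
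\end{figure}

\paragraph{Previous works on retractions}
In the simply typed $\lambda$-calculus, retractions were studied by de'Liguoro, Piperno and Statman~\cite{LPS92}, and by Regnier and Urzyczyn~\cite{RU02}. They were proved decidable by Padovani for one atom~\cite{Pad01} and by Stirling in general~\cite{Sti13}. Schubert studied the complexity of affine retractions~\cite{Sch08}. All those calculi allow arguments to be discarded, so their retractions differ from those of $MLL$.

The closest work is Di Guardia's thesis~\cite{DG24}. It shows that the retractions $X\ret B$ are generated by Beffara's, and it reduces the general problem to retracts without repeated atoms. To our recollection, Di Guardia also proposed nested formulae over distinct atoms, of the shape used in Section~\ref{sec:prime}, as evidence against a finite axiomatization. We claim no credit for this shape. We prove that it gives prime retractions, even over two atoms.

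Provability in $MLL$ is $NP$-complete, by encodings of partition problems~\cite{Kan92,LW94}. This does not by itself give a lower bound for retractions, which require proofs in both directions. Figure~\ref{fig:art} compares the earlier results with ours.

\section{Linear Logic and Retractions}

\subsection{Multiplicative linear logic}

Formulae are built from \emph{atoms} $X,Y,\dots$ by the grammar
\[
A ::= X\mid X^\perp\mid A\otimes A\mid A\parr A .
\]
The formulae $X$ and $X^\perp$ are \emph{literals}. Negation is the involution which exchanges $X$ with $X^\perp$ and $\otimes$ with $\parr$. We write $A\lol B$ for $A^\perp\parr B$. A \emph{leaf} is an occurrence of a literal, and $|A|$ is the number of leaves of $A$. Sequents are multisets of formulae, and the rules are
\[
\frac{}{\vdash X^\perp,X}\qquad
\frac{\vdash\Gamma,A\qquad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\qquad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}
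\]
We write $A_1,\dots,A_k\vdash B$ when $\vdash A_1^\perp,\dots,A_k^\perp,B$ is provable. Two formulae are \emph{equivalent}, written $A\equiv B$, if $A\vdash B$ and $B\vdash A$.

\begin{definition}
The axioms of a proof of $\vdash\Gamma$ group the leaves of $\Gamma$ in pairs, called \emph{links}. A \emph{proof-net} of $\Gamma$ is the set of links of some proof of $\vdash\Gamma$. We write $f:A\to B$ when $f$ is a proof-net of $A^\perp,B$. If $A=B$, then $f$ is an \emph{endomorphism}.
\end{definition}

We use the following known facts. The first three are standard~\cite{Gir87,DR89}, and the last is the theorem of Balat and Di Cosmo~\cite{BD99}.
\begin{itemize}
\item The sequents $\Gamma,A\parr B$ and $\Gamma,A,B$ have the same proof-nets. The cut rule is admissible.
\item Let $f:A\to B$ and $g:B\to C$. Their links form a multigraph on the leaves of $A$, $B$ and $C$, which has no cycle. The pairs of endpoints of its maximal paths form a proof-net $g\circ f:A\to C$. This defines a category, in which $\id_A$ links each leaf to its copy.
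\item Substitution of formulae for atoms, the connectives, and negation act functorially on this category (contravariantly for negation).
\item Two formulae are isomorphic, written $A\cong B$, iff they are equal up to associativity and commutativity of $\otimes$ and $\parr$.
\end{itemize}

\paragraph{Renaming}
We may change the atoms carried by the leaves, keeping their signs, provided linked leaves still carry the same atom. A proof remains a proof, and composition is not affected.

\paragraph{Rank}
A link of $f:A\to B$ is a \emph{cap} if both ends are in $A$, a \emph{cup} if both ends are in $B$, and a \emph{through link} otherwise. The \emph{rank} $\rk(f)$ is the number of through links. By the description of composition, $\rk(g\circ f)\leq\min(\rk(f),\rk(g))$, and $g\circ f$ contains the caps of $f$ and the cups of $g$. An endomorphism has as many caps as cups. If it has none, then it is a permutation of the leaves, so it has finite order and is invertible.

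\paragraph{Balance and weight}
The \emph{balance} of $X$ in a formula or sequent is the number of leaves $X$ minus the number of leaves $X^\perp$. All balances of a provable sequent are $0$, so equivalent formulae have the same balances. The \emph{weight} $\nu$ is the number of non-negated leaves minus the number of occurrences of $\otimes$. A proof has one more axiom than it has $\otimes$ rules, so a provable sequent has weight $1$.

For a set $\mathcal X$ of atoms, let $\Gamma|_{\mathcal X}$ be obtained by deleting the leaves whose atom is not in $\mathcal X$. A connective which loses an argument disappears, and so does a formula which loses all its leaves.

\begin{lemma}[erasure]\label{lem:erase}
Let $\pi$ be a proof-net of $\Gamma$. If $\nu(\Gamma|_{\mathcal X})=1$, then the links of $\pi$ whose atom is in $\mathcal X$ form a proof-net of $\Gamma|_{\mathcal X}$.
\end{lemma}
\begin{proof}
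Let us allow the mix rule, which derives $\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and $\vdash\Delta$. By induction on a proof with links $\pi$, the sequent $\Gamma|_{\mathcal X}$ is either empty or has a proof with the remaining links. Indeed, a rule is kept when both arguments of its connective survive. Otherwise, a $\parr$ rule is dropped, and a $\otimes$ rule becomes a mix rule, or is dropped if one premise has become empty. A proof with $\mu$ mix rules has a conclusion of weight $1+\mu$. So $\mu=0$.
\end{proof}

\subsection{Definition of retractions}

\begin{definition}
We write $A\ret B$ if there exist $f:A\to B$ and $g:B\to A$ such that $g\circ f=\id_A$. A formula is \emph{linear} if no two of its leaves carry the same atom, whatever their signs.
\end{definition}

The relation $\ret$ is a preorder. By functoriality, it is stable under substitution, contexts and negation. The next lemma is known~\cite{BD99,DG24}; we include its short proof.

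\begin{lemma}\label{lem:generic}
If $A$ is linear, then $A\ret B$ iff $A\equiv B$. In general, $A\ret B$ iff $(A,B)$ is obtained, by substituting atoms for atoms, from a pair $A'\equiv B'$ with $A'$ linear. In particular, if $A\ret B$ then every atom of $B$ occurs in $A$.
\end{lemma}
\begin{proof}
The only endomorphism of a linear formula is the identity. This gives the first claim, and one direction of the second.

Conversely, suppose that $g\circ f=\id_A$. Since there is no cycle, every leaf of $B$ lies on a path which joins a leaf of $A$ to its copy. We give a fresh atom to each of those paths. Then $A$ becomes a linear formula $A'$, and $f,g$ show that it is equivalent to the renamed formula $B'$.
\end{proof}

\subsection{A token model}

To show that some proofs do not exist, we use a Petri net model in the style of Engberg and Winskel~\cite{EW90}. An \emph{output} is a formula built from atoms with $\otimes$ and $\lol$, and an \emph{input} is the negation of an output. By induction, outputs have weight $1$ and inputs have weight $0$. Hence \emph{a provable sequent made of inputs and outputs contains exactly one output}.

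\emph{Horn formulae} are the outputs given by $H::=X\mid H\otimes H\mid X\lol H$. A \emph{state} is a finite multiset of atoms and of Horn formulae $X\lol H$. We write $+$ for the union of multisets, and identify a formula with a singleton. The state $[H]$ is defined by $[H\otimes H']=[H]+[H']$, and $[H]=H$ otherwise. A \emph{step} is
\[
S+X+(X\lol H)\ \longrightarrow\ S+[H].
\]

\begin{definition}
For a state $S$ and an output $F$, we define $S\models F$ as follows.
\begin{itemize}
\item $S\models X$ iff $S\longrightarrow^* X$.
\item $S\models F\otimes G$ iff $S\longrightarrow^* S_1+S_2$ for some $S_1\models F$ and $S_2\models G$.
\item $S\models F\lol G$ iff $S+S'\models G$ for every $S'\models F$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:model}
Every Horn formula $H$ satisfies $[H]\models H$. If $F_1,\dots,F_k,G$ are outputs, $F_1,\dots,F_k\vdash G$, and $S_i\models F_i$ for every $i$, then $S_1+\dots+S_k\models G$.
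\end{lemma}
\begin{proof}
By induction on $F$, if $S\longrightarrow^* S'$ and $S'\models F$ then $S\models F$. We call this backward closure. The first claim follows by induction on $H$: if $S'\models X$, then $S'+(X\lol H)\longrightarrow^*[H]$.

We prove the second claim by induction on the proof. The axiom and the rules introducing $G$ follow from the definition. Suppose that the last rule introduces $F_i^\perp$.

If $F_i=F\otimes F'$, then $S_i\longrightarrow^*S+S'$ with $S\models F$ and $S'\models F'$. We conclude by the induction hypothesis and backward closure.

If $F_i=F\lol F'$, the rule introduces $F\otimes F'^\perp$. The premise containing the output $F$ cannot contain $G$. So the sum $S$ of the states attached to its other formulae satisfies $F$. Then $S_i+S\models F'$, and we apply the induction hypothesis to the other premise.
\end{proof}

For atoms $a$ and $b$, the definition directly gives
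\begin{equation}\label{eq:phase}
\begin{aligned}
S\models a\lol(b\otimes F)&\ \Longrightarrow\ S+a\longrightarrow^* b+S'\text{ for some }S'\models F,\\
S\models a\lol b&\ \Longrightarrow\ S+a\longrightarrow^* b .
\end{aligned}
\end{equation}
We call such a sequence of steps a \emph{phase}: the atom $a$ is supplied at its beginning, and $b$ is removed at its end.

\section{Cores and idempotents}\label{sec:cores}

\subsection{Motivations}

Equivalence is coarser than isomorphism, as shown by $X\equiv X\otimes(X\lol X)$. The second formula has a non-invertible endomorphism, which applies the function to the argument and then creates a new identity function. In the middle of this computation we meet the shorter formula $X$. We will show that a non-invertible endomorphism always reveals a shorter equivalent formula.

\begin{definition}
A formula $A$ is \emph{minimal} if $A\equiv A'$ implies $|A|\leq|A'|$.
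\end{definition}

For instance a linear formula is minimal, because each of its atoms has a non-zero balance. Negations and subformulae of minimal formulae are minimal.

\subsection{Endomorphisms of minimal formulae}

\begin{lemma}\label{lem:minimal}
An endomorphism of a minimal formula has no cap. Thus it is invertible.
\end{lemma}
\begin{proof}
Let $e:A\to A$ with $A$ minimal. We proceed by induction on $|A|$, the case of a literal being clear. The formulae $A$ and $A^\perp$ have the same endomorphisms, with caps and cups exchanged. So we may suppose that $A$ is a tensor, with some bracketing, of factors $A_1,\dots,A_r$ which are not tensors, where $r\geq2$. We consider a proof of $\vdash A_1^\perp,\dots,A_r^\perp,A$ with links $e$.

We read this proof upwards as long as its rules decompose $A$ towards its factors. Suppose that it stops doing so at a sequent $\vdash\Gamma,T$, where $T$ still contains at least two factors. Here $\Gamma$ consists of some of the $A_i^\perp$, which are literals or tensors. So the last rule of this subproof introduces some $A_j^\perp=C\otimes D$. Up to symmetry, its premises are
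\[
\vdash\Gamma',C\qquad\text{and}\qquad\vdash\Gamma'',D,T .
\]
Let $\Delta$ consist of all the $A_i^\perp$, except $A_j^\perp$ and those of $\Gamma'$. Let $A'$ be the tensor of the negations of the formulae of $\Delta,D$. Replacing the subproof by the proof of its second premise gives a proof of $\vdash\Delta,D,A$. So $A'\vdash A$. Conversely, a $\otimes$ rule applied to $\vdash\Gamma',C$ and $\vdash\Delta,D,A'$ shows that $A\vdash A'$. Since $|A'|<|A|$, this contradicts minimality.

So the proof decomposes $A$ completely. We obtain a map $\varphi$ from $\{1,\dots,r\}$ to itself such that $e$ is the union of proof-nets of the sequents
\[
(A_i)_{\varphi(i)=j}\ \vdash\ A_j\qquad(1\leq j\leq r).
\]
By cuts, those sequents remain provable when $\varphi$ is replaced by one of its powers. We choose $k\geq1$ such that $\varphi^k$ is idempotent. Let $N$ be its image, and $A_N$ the tensor of the $A_j$ for $j\in N$. The sequents with $j\in N$ give $A\vdash A_N$. Those with $j\notin N$ state that $A_j$ is provable, and give $A_N\vdash A$. By minimality, $N=\{1,\dots,r\}$, so $\varphi^k$ is the identity.

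Hence $\varphi$ is a permutation, $e$ is a union of proof-nets $A_i\to A_{\varphi(i)}$, and $e^k$ is a union of endomorphisms of the $A_i$. By the induction hypothesis $e^k$ has no cap. So $e$ has no cap.
\end{proof}

A \emph{core} of $B$ is a minimal formula equivalent to $B$.

\begin{theorem}\label{th:core}
The core of $B$ is unique up to isomorphism, and is a retract of every formula equivalent to $B$. In particular it is the least retract of $B$, and two formulae are equivalent iff they have a common retract.
\end{theorem}
\begin{proof}
Let $M$ be minimal, and let $f:M\to C$ and $g:C\to M$. By Lemma~\ref{lem:minimal}, $g\circ f$ is invertible. So $f$ and $(g\circ f)^{-1}\circ g$ show that $M\ret C$. If $C$ is also minimal, then $f\circ g$ is invertible too, so $f$ is an isomorphism. The last sentence follows because a formula is equivalent to each of its retracts.
\end{proof}

\subsection{Retracts are the images of idempotents}

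If $g\circ f=\id_A$, then $e=f\circ g$ satisfies $e\circ e=e$. We then call $A$ an \emph{image} of $e$. In any category, the image of an idempotent is unique up to isomorphism when it exists. In $MLL$, it always does.

\begin{theorem}\label{th:split}
Every idempotent proof-net $e:B\to B$ has an image.
\end{theorem}
\begin{proof}
We identify the two copies of $B$, and view the links of $e$ as the edges of a multigraph on the leaves of $B$. Every vertex has degree $2$, so the components are cycles. A component made only of caps and cups would be a cycle in the composition of $e$ with itself. So each component contains a through link.

Let us consider a through link, from the leaf $p$ of the source to the leaf $q$ of the target. In $e\circ e$, the path starting at $p$ enters the middle copy of $B$ at $q$, and then alternates caps and cups. As $e\circ e=e$, it ends at the leaf $q$ of the target, so it leaves the middle copy at $p$. Thus the component contains exactly one through link, and its leaves form a sequence $q=v_0,v_1,\dots,v_{2m}=p$ with alternating signs.

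We give a fresh atom to each component. Then $e$ is an idempotent of a formula $B'$ with $n=\rk(e)$ atoms, each of balance $\pm1$. Let $M$ be a core of $B'$, with proof-nets $s:M\to B'$ and $r:B'\to M$. All $n$ atoms occur in $M$, because $M$ has the same balances as $B'$. By Lemma~\ref{lem:minimal}, $|M|=\rk(r\circ e\circ s)\leq n$. So $M$ is linear.

We set $f=e\circ s$ and $g=r\circ e$. By linearity, $g\circ f=\id_M$. The proof-net $f\circ g$ contains the caps and the cups of $e$. For each atom, those leave one leaf unpaired in the source and one in the target, and these two must be linked. So $f\circ g=e$. It remains to restore the original atoms.
\end{proof}

\section{Prime retractions}\label{sec:prime}

\subsection{Definition of chains}

\begin{definition}
A retraction $A\ret B$ is \emph{prime} if $A\not\cong B$ and every retract of $B$ is isomorphic to $A$ or to $B$.
\end{definition}

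As a first example, let us consider
\[
X\otimes Y\ \ret\ \bigl(X\lol(X\otimes(Y\lol Y))\bigr)\lol(X\otimes Y).
\]
The argument of the right-hand side borrows $X$ and returns it, and only then borrows $Y$ and returns it. The second request is hidden behind the first, which will prevent us from introducing them one at a time. Longer sequences of requests are described by words.

\begin{definition}
A word $w$ over the atoms is \emph{proper} if it contains at least two distinct atoms, and any two consecutive letters are distinct. For non-empty words, the \emph{chain} $E_w$ is defined by
\[
E_a=a\lol a,\qquad E_{aw}=a\lol(a\otimes E_w).
\]
Let $A_w$ be the tensor of the distinct atoms of $w$, and let $B_w=E_w\lol A_w$.
\end{definition}

We have $|B_w|=|A_w|+2|w|$. By induction on the non-empty suffixes $u$ of $w$, both $\vdash E_u$ and $A_w,E_u\vdash A_w$ hold. So $A_w\equiv B_w$, and $A_w\ret B_w$ by Lemma~\ref{lem:generic}.

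\subsection{Endomorphisms of chains}

\begin{lemma}\label{lem:chain}
If $w$ is proper, then the only endomorphism of $E_w$ is the identity.
\end{lemma}
\begin{proof}
Let $w=a_1\cdots a_l$. Given an endomorphism, we give a fresh atom to each link, and call the former atom its \emph{colour}. We obtain $E\vdash E'$, where
\begin{align*}
E&=p_1\lol(q_1\otimes(p_2\lol(q_2\otimes\cdots(p_l\lol q_l)\cdots))),\\
E'&=r_1\lol(s_1\otimes(r_2\lol(s_2\otimes\cdots(r_l\lol s_l)\cdots))),
\end{align*}
and $p_i,q_i,r_i,s_i$ have colour $a_i$. By Lemma~\ref{lem:model}, $E\models E'$. By~\eqref{eq:phase}, there are states $S_0=E,S_1,\dots,S_l=\varnothing$ and phases
\[
S_{i-1}+r_i\ \longrightarrow^*\ s_i+S_i\qquad(1\leq i\leq l).
\]
Since $S_l$ is empty, these phases contain exactly $l$ steps in total, and the $j$-th step replaces the atom $p_j$ by $q_j$. So steps preserve the number of atoms in the state and their colours. By induction, no $S_i$ contains an atom, and during phase $i$ the state contains a single atom, of colour $a_i$.

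As $a_j\neq a_{j+1}$, consecutive steps belong to different phases. There are $l$ steps and $l$ phases, so phase $i$ consists of step $i$ alone. Hence $r_i=p_i$ and $q_i=s_i$ for every $i$, which means that each leaf is linked to its copy.
\end{proof}

\begin{lemma}\label{lem:endo}
If $w$ is proper, then an endomorphism of $B_w$ is the identity or has rank at most $|A_w|$.
\end{lemma}
\begin{proof}
We write $E$ and $A$ for $E_w$ and $A_w$. An endomorphism is the set of links of a proof of
\[
\vdash E\otimes A^\perp,\ E^\perp,\ A .
\]
The three formulae are tensors. The first two are inputs and the third is an output. Every atom of $w$ has balance $-1$, $0$ and $+1$ in them, respectively. We examine the formula introduced by the last rule.
\begin{itemize}
\item It is not $A$. Otherwise, some atom would have a positive balance in the premise which does not contain $E\otimes A^\perp$.
\item It is not $E^\perp$. Indeed $E^\perp=a\otimes D$, where $a$ is the first letter of $w$. The premise containing the output $a$ cannot contain $A$. So it would be $\vdash a$ or $\vdash a,E\otimes A^\perp$. Both have a non-zero balance, the latter because $w$ contains an atom other than $a$.
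\end{itemize}
So the last rule introduces $E\otimes A^\perp$, and the outputs $E$ and $A$ are in different premises. If the premises are $\vdash E$ and $\vdash A^\perp,E^\perp,A$, then every through link has an end in $A^\perp$, and the rank is at most $|A|$. Otherwise they are $\vdash E,E^\perp$ and $\vdash A^\perp,A$. By Lemma~\ref{lem:chain} and the linearity of $A$, the endomorphism is then the identity.
\end{proof}

In the following, $K[\ ]$ is a formula with one hole, possibly reduced to the hole.

\begin{theorem}\label{th:prime}
If $w$ is proper and $K[A_w]$ is linear, then $K[A_w]\ret K[B_w]$ is prime.
\end{theorem}
\begin{proof}
The two formulae have different sizes, so they are not isomorphic. Let $f:M\to K[B_w]$ and $g:K[B_w]\to M$ satisfy $g\circ f=\id_M$, and let $e=f\circ g$. Each atom of $K$ occurs once in $K[B_w]$, so $e$ links each leaf of $K$ to its copy. By Lemma~\ref{lem:erase}, the other links form an endomorphism of $B_w$.

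If this endomorphism is the identity, then so is $e$, and $M\cong K[B_w]$. Otherwise, by Lemma~\ref{lem:endo},
\[
|M|=\rk(g\circ e\circ f)\leq\rk(e)\leq|K[A_w]| .
\]
The formula $K[A_w]$ is minimal and equivalent to $M$. So $M$ is minimal too, and $M\cong K[A_w]$ by Theorem~\ref{th:core}.
\end{proof}

\subsection{Retractions have no finite axiomatization}

\begin{definition}
Let $\mathcal A$ be a set of retractions $P\ret Q$, called axioms. We say that $A\ret B$ is \emph{derivable} from $\mathcal A$ if $A$ can be turned into $B$ by finitely many moves. A move is an isomorphism, or the replacement of a subformula $P\sigma$ by $Q\sigma$, or of $P^\perp\sigma$ by $Q^\perp\sigma$. Here $P\ret Q$ is an axiom and $\sigma$ substitutes formulae for atoms.
\end{definition}

This is the least preorder which contains $\mathcal A$ and $\cong$, and is stable under substitution, contexts and negation.

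\begin{theorem}\label{th:axioms}
Let $\mathcal A$ be a set of retractions.
\begin{enumerate}
\item If $\mathcal A$ is finite, then for every linear formula $A$ which is not a literal, some retraction $A\ret B$ is not derivable from $\mathcal A$.
\item If $n\geq2$ and every axiom has fewer than $n$ distinct atoms, then some retraction $X_1\otimes\dots\otimes X_n\ret B$ is not derivable from $\mathcal A$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may suppose that $\mathcal A$ is closed under negation. Every formula of a derivation is a retract of the last one. So a derivation of a prime retraction $A\ret B$ contains a move
\begin{equation}\label{eq:move}
A\cong L[P\sigma]\ \longmapsto\ L[Q\sigma]\cong B ,
\end{equation}
where $P\ret Q$ is an axiom. By Lemma~\ref{lem:generic}, every atom of $Q$ occurs in $P$.

1. The formula $A$ has a subformula with exactly two leaves. Up to negating $A$, and exchanging some atoms with their negations, we have $A=K[X\otimes Y]$. Let $w=(XY)^k$ and $B=K[B_w]$. By Theorem~\ref{th:prime}, a derivation of $A\ret B$ contains a move~\eqref{eq:move}. Every atom $V$ of $Q$ satisfies $|V\sigma|\leq|A|$, so
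\[
4k=|B|-|A|\leq|Q\sigma|\leq|Q|\cdot|A| .
\]
Since $\mathcal A$ is finite, this fails for large $k$.

2. Let $w=X_1\cdots X_n$, and let us consider a move~\eqref{eq:move} for $A_w\ret B_w$. As $L[P\sigma]$ is linear, the formulae $V\sigma$, for $V$ an atom of $P$, are linear and share no atom with each other or with $L$. Every $X_i$ occurs with both signs in $B_w$. So $L$ is reduced to its hole, and every atom $V$ of $P$ occurs with both signs in $Q$.

One of $V\sigma$ and $(V\sigma)^\perp$ is a subformula of $P\sigma$, hence a tensor of atoms. The other one is a $\parr$ of negated atoms, and is a subformula of $Q\sigma$. In $B_w$, every $\parr$ has a tensor among its arguments, and none has a $\parr$ as an argument. So no formula isomorphic to $B_w$ has a subformula $X_i^\perp\parr X_j^\perp$. Therefore each $V\sigma$ is a literal, and $P$ has $n$ distinct atoms. This is a contradiction.
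\end{proof}

The first claim cannot be extended to literals, by~\cite{DG24}.

\section{Complexity of retractions}\label{sec:np}

\subsection{Encoding of jobs}

We now view $X$ as a lock, and $Y,Z$ as the alternating ticks of a clock. A job takes the lock, waits for a given number of ticks, and releases the lock. Since there is only one lock, jobs cannot overlap and their durations add up.

\begin{definition}
For a word $w$ over $\{Y,Z\}$ and a formula $T$, we define
\[
C_\varepsilon[T]=T,\qquad C_{aw}[T]=a\lol(a\otimes C_w[T]).
\]
For $t\geq1$, the \emph{job} of duration $t$ is $J_t=X\lol C_{(YZ)^t}[X]$. We set $U=X\otimes Y\otimes Z$.
\end{definition}

For instance, $J_1=X\lol(Y\lol(Y\otimes(Z\lol(Z\otimes X))))$.

\begin{lemma}\label{lem:jobs}
For all $s,t\geq1$, we have\quad $\vdash J_t$,\quad $J_s,J_t\vdash J_{s+t}$\quad and\quad $U,J_t\vdash U$.
\end{lemma}
\begin{proof}
The following facts are proved by immediate inductions on $w$:
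\begin{enumerate}
\item[(a)] $T\vdash C_w[T]$;
\item[(b)] if $T,G\vdash T'$, then $C_w[T],G\vdash C_w[T']$;
\item[(c)] $Y,Z,C_w[T]\vdash T\otimes Y\otimes Z$.
\end{enumerate}
The first claim follows from (a). We have $X,J_t\vdash C_{(YZ)^t}[X]$, so the third claim follows from (c) by a cut. By (b), we also have $C_{(YZ)^s}[X],J_t\vdash C_{(YZ)^{s+t}}[X]$. A cut with $X,J_s\vdash C_{(YZ)^s}[X]$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:capacity}
If $J_{t_1}+\dots+J_{t_l}\models J_b$, then $t_1+\dots+t_l\leq b$.
\end{lemma}
\begin{proof}
Let $c_1\cdots c_{2b}=(YZ)^b$ and $S_0=X+J_{t_1}+\dots+J_{t_l}$. Then $S_0\models C_{c_1\cdots c_{2b}}[X]$. By~\eqref{eq:phase}, there are states $S_i$ such that
\[
S_{i-1}+c_i\longrightarrow^*c_i+S_i\quad(1\leq i\leq2b),\qquad S_{2b}\longrightarrow^*X .
\]
We claim that every state of this run consists of:
\begin{itemize}
\item some of the initial jobs;
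\item exactly one formula $C_u[X]$, which is the atom $X$ if $u$ is empty;
\item one copy of $c_i$ during phase $i$, and nothing more after the last phase.
\end{itemize}
Indeed, only two kinds of steps are possible in such a state, and both preserve this description. If $u$ is empty, a job $J_t$ may \emph{start}: it disappears and $u$ becomes $(YZ)^t$. If, during phase $i$, the word $u$ begins with $c_i$, this letter may be \emph{read}: it is removed from $u$, and the atom $c_i$ remains.

The final state is $X$, so every job starts and all its letters are read. A job can only start after the previous one has ended. So the letters read form the word $(YZ)^{t_1+\dots+t_l}$. Consecutive letters of this word are distinct, so at most one is read in each phase. None is read after the last phase. Hence $2(t_1+\dots+t_l)\leq2b$.
\end{proof}

\subsection{Retraction is $NP$-complete}

We use the following problem. The input consists of positive integers $t_1,\dots,t_k$, $m$ and $b$, written in unary, with $t_1+\dots+t_k=mb$. The question is whether the $t_i$ can be divided into $m$ groups of sum $b$. This problem is $NP$-hard, because it contains 3-Partition, which is strongly $NP$-complete~\cite{GJ79}. To an input we associate the formula
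\[
F=(J_{t_1}\otimes\dots\otimes J_{t_k})\lol(\underbrace{J_b\otimes\dots\otimes J_b}_{m}),
\]
which is computable in polynomial time.

\begin{lemma}\label{lem:reduction}
We always have $U\otimes F\vdash U$. We have $U\vdash U\otimes F$ iff the answer to the input is positive.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:jobs}, the left-hand side of $F$ is provable. So $F\vdash J_b\otimes\dots\otimes J_b$, and $m$ uses of $U,J_b\vdash U$ give $U\otimes F\vdash U$.

If the groups exist, then by Lemma~\ref{lem:jobs} the jobs of each group prove $J_b$. So $\vdash F$, and $U\vdash U\otimes F$.

Conversely, suppose that $U\vdash U\otimes F$. By Lemma~\ref{lem:model}, $X+Y+Z\models U\otimes F$. No step applies to a state made of atoms, and all three atoms are needed to satisfy $U$. So $\varnothing\models F$. The state $S=J_{t_1}+\dots+J_{t_k}$ satisfies the left-hand side of $F$, hence $S\models J_b\otimes\dots\otimes J_b$. As $S$ contains no atom, no step applies to $S$ or to a part of it. So $S=S_1+\dots+S_m$ with $S_j\models J_b$ for every $j$. By Lemma~\ref{lem:capacity}, the durations in each $S_j$ sum to at most $b$. Their total is $mb$, so each sum is equal to $b$.
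\end{proof}

\begin{theorem}\label{th:np}
Deciding whether $A\ret B$ is $NP$-complete. It remains so when $A$ is fixed to $X\otimes Y\otimes Z$. More generally, it remains so for every fixed linear formula $A$ which, up to isomorphism, has a subformula $P\otimes Q\otimes R$ or $P\parr Q\parr R$.
\end{theorem}
\begin{proof}
A proof has one rule for each connective and each link, so it has polynomial size. We can guess proofs in both directions and follow the paths of their composite in polynomial time. So the problem is in $NP$.

By Lemmas~\ref{lem:generic} and~\ref{lem:reduction}, $U\ret U\otimes F$ iff the answer to the input is positive. This proves hardness for $A=U$.

In the general case, up to negation and isomorphism, $A=K[P\otimes Q\otimes R]$. Let $\sigma$ substitute $P,Q,R$ for $X,Y,Z$, and let $B=K[(U\otimes F)\sigma]$. If the answer is positive, then $A\ret B$ by stability of $\ret$. Conversely, suppose that $A\ret B$. We choose one atom in each of $P$, $Q$ and $R$, and erase all other atoms from the provable sequent $\vdash A^\perp,B$. Up to the names and signs of the three atoms, the result is $\vdash U^\perp,U\otimes F$. It consists of an input and an output, so it has weight $1$. It is therefore provable by Lemma~\ref{lem:erase}, and the answer is positive by Lemma~\ref{lem:reduction}.
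\end{proof}

\section{Conclusion and further work}

The retracts of a formula of $MLL$ are the images of its idempotent proof-nets, and there is a least one. However, the description available for isomorphisms, and for atomic retracts, does not extend to them. Two atoms give prime retractions of unbounded size, and three give an $NP$-complete problem. By Lemma~\ref{lem:reduction}, logical equivalence with $X\otimes Y\otimes Z$ is $NP$-complete as well.

We leave the following questions open.
\begin{itemize}
\item Theorem~\ref{th:np} does not cover the fixed linear retracts in which $\otimes$ and $\parr$ strictly alternate, the first of which is $X\otimes Y$. Our encoding needs a lock and two distinct ticks, so this case may be polynomial.
\item Theorem~\ref{th:axioms} concerns axiomatizations by inequations. It does not exclude a finite system of conditional rules.
\item We have not considered units or additive connectives. With them, a proof is no longer described by a single pairing of leaves, so the arguments of Section~\ref{sec:cores} do not apply as they stand.
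\end{itemize}

\section{Bibliography}
\renewcommand{\bibsection}{}
\end{document}
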